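\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\bf\large Dilaton Interactions and the Three-Loop Breaking\\ of the Conformal Coupling of the Standard Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At one loop, the interactions of a graviscalar dilaton are renormalized by the counterterms of the Standard Model if the Higgs is conformally coupled, $\chi=1/6$. We determine where and by how much this property fails. For a general gauge-Yukawa theory we obtain in closed form the three-loop additive term in the $\beta$ function of $\chi$, which is the first non-vanishing one. We evaluate it in the Standard Model with arbitrary Yukawa matrices, which completes the three-loop running of $\chi$. We prove that no perturbative correction to the value $1/6$ and no perturbative change of scheme can remove this term, whereas it can be removed in supersymmetric theories. With the $d$-dimensional conformal coupling, the $\rho ZZ$ vertex first diverges at three loops, and the $\rho\gamma\gamma$, $\rho\gamma Z$ and $\rho gg$ vertices at four. We give these divergences, and the leading pole of the missing counterterm at every loop order.
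\end{abstract}

\section{Introduction}

A dilaton $\rho$ which originates from the metric couples to the trace of the energy-momentum tensor (EMT). Its interactions therefore depend on the coefficient $\chi$ of the operator $R\,H^\dagger H$, where $H$ is the Higgs doublet. Corian\`o, Delle Rose, Quintavalle and Serino \cite{CDQS} computed the one-loop vertices of the dilaton with two neutral gauge bosons. They showed that the flat-space counterterms of the Standard Model (SM) make these vertices finite only for $\chi=1/6$. The question we address is whether $\chi$ remains fixed by the other couplings at higher orders.

Several parts of the answer are known. The EMT is finite to all orders if $\chi$ receives its own counterterm \cite{FW}. In $\phi^4$ theory this counterterm acquires an additive part at four loops \cite{Collins,BC,Hathrell}. Joglekar and Misra argued that finite improvement prescriptions fail in models with two couplings, such as scalar QED \cite{JM}. For gauge theories with scalars, the explicit results of which we are aware stop at two loops, where there is no effect. Jack showed that the curvature dependence of the two-loop $\beta$ function of a general scalar potential can be removed by a redefinition \cite{Jack}. Kamada and Kuwahara searched for the additive term and found none at one loop in Yukawa theory \cite{KK1} or at two loops in scalar QED \cite{KK2}. A recent general treatment of the one-loop case is \cite{BLSS}.

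We find that the additive term appears at three loops, and we compute it. If only the top Yukawa coupling is kept, and the quartic term is $\lambda(H^\dagger H)^2$, the result is
\begin{equation}
\mu\frac{d\chi}{d\mu}=\gamma\Big(\chi-\frac16\Big)+\frac{\mathcal B}{(16\pi^2)^3}+\text{four loops},
\label{main}
\end{equation}
\begin{align}
\mathcal B={}&\lambda^2\big(27g^2+9g'^2-18y_t^2\big)+\frac{27}{4}y_t^6
-y_t^4\Big(6g_s^2+\frac{297}{16}g^2+\frac{107}{16}g'^2\Big)\nn\\
&+y_t^2\Big(4g_s^4+\frac{16}{3}g_s^2g'^2+\frac{21}{16}g^4+\frac{45}{8}g^2g'^2+\frac{131}{16}g'^4\Big)\nn\\
&+\frac1{64}\big(261g^6+33g^4g'^2-237g^2g'^4-73g'^6\big).
\label{B}
\end{align}
The scheme is minimal subtraction, as specified below. The anomalous dimension $\gamma$ is that of the Higgs mass parameter, $\mu\,dm^2/d\mu=\gamma\,m^2$, and is known at three loops \cite{CZ,BPV}. To our knowledge the additive term has not been obtained before for the SM or for a general gauge-Yukawa theory.

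No three-loop integral is needed. We use the renormalization group (RG) with local couplings of Jack and Osborn \cite{JO90,Osborn,JO13}. The idea of fixing curvature counterterms from lower-order flat-space data goes back to \cite{BC,Hathrell}. We claim no novelty for these methods, nor for the local counterterms of scalar-fermion theories, which are treated in \cite{JO90,JO13}.

In Section 2 we reduce the three-loop counterterm to a one-loop tensor, and in Section 3 we give the result for a general theory. Section 4 deals with the SM, with the impossibility of removing $\mathcal B$, and with the dilaton vertices. The one-loop computation and several checks are left to the appendices.

\subsection{The energy momentum tensor and its improvement}

We work in $d=4-\epsilon$ dimensions, with gravity as an external field. From now on a factor $(16\pi^2)^{-L}$ is understood in every $L$-loop term. The dilaton interaction is $-\rho\,T^\mu{}_\mu/\Lambda$, and the EMT contains the improvement term
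\begin{equation}
T_I^{\mu\nu}=-2\chi_0\,(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)\,H_0^\dagger H_0 ,
\end{equation}
where the subscript denotes bare quantities. We measure $\chi$ from its conformal value in $d$ dimensions:
\begin{equation}
\chi R=\chi_d R+\zeta P,\qquad \chi_d=\frac{d-2}{4(d-1)},\qquad P=\frac{R}{2(d-1)} .
\end{equation}
In four dimensions $\zeta=6\chi-1$. As in \cite{Hathrell}, our scheme is defined by
\begin{equation}
m_0^2=Z\,m^2,\qquad \zeta_0=Z\,(\zeta+a),
\label{scheme}
\end{equation}
where $Z-1$ and $a$ are series of pure poles in $\epsilon$. Then
\begin{equation}
\mu\frac{d\zeta}{d\mu}=\gamma\,\zeta+\eta ,
\label{rge}
\end{equation}
and $\mathcal B=\eta_3/6$, where $\eta_3$ is the three-loop part of $\eta$.

The operator $[H^\dagger H]=Z H_0^\dagger H_0$ is finite, and so is the renormalized trace at $\zeta=0$, which we call $T_{\rm fin}$. Since the EMT is linear in $\chi_0$, for any bare coupling we have
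\begin{equation}
T^\mu{}_\mu=T_{\rm fin}+\big(Z^{-1}\zeta_0-a\big)\,\Box[H^\dagger H].
\label{trace}
\end{equation}
The problem is therefore to compute $a$.

\section{Weyl identities for the improvement counterterm}

\subsection{Renormalization with local couplings}

Consider an anomaly-free renormalizable theory of real scalars $\phi_i$, Weyl fermions $\psi$ and gauge fields, with no abelian kinetic mixing. Its Euclidean Lagrangian is
\begin{equation}
\sum_G\frac{F_G^2}{4g_G^2}+\frac12(D\phi)^2+\frac12\phi\,(\chi_dR+M)\,\phi+\frac{\lambda_{ijkl}}{4!}\phi_i\phi_j\phi_k\phi_l
+\psi^\dagger\bar\sigma\!\cdot\! D\psi+\frac12\big(\phi_i\,\psi\, y^i\psi+\text{h.c.}\big).
\label{lag}
\end{equation}
Here $G$ labels the gauge factors, $R>0$ on a sphere, and $M=m^2+\zeta P$ is a symmetric matrix. We denote the couplings $(g_G,y,\lambda)$ by $g^I$. Their $d$-dimensional $\beta$ functions are
\begin{equation}
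\hat\beta^I=-\epsilon E^I+\beta^I,\qquad E^I=k_I\,g^I\quad(\text{no sum}),
\end{equation}
with $k_I=1/2$ for gauge and Yukawa couplings and $k_I=1$ for quartic ones. The vector field $E$ counts loops.

We use the following results of \cite{JO90,Osborn,JO13}; see also Section 2 of \cite{HT}. Let $g^I$ and $M$ depend on $x$, and let $\omega_\mu$ be a background gauge field for the flavour group, included in $D_\mu g^I$. The vacuum functional is then made finite by the usual bare couplings $g_0^I(g(x))$, by field-independent counterterms, and by
\begin{equation}
\omega_{0\mu}=\omega_\mu+N_ID_\mu g^I,\qquad
M_0=Z\big(M+a\,P+b_I\,D^2g^I+c_{IJ}\,D_\mu g^ID^\mu g^J\big).
\label{M0}
\end{equation}
The coefficients $N_I$, $a$, $b_I$ and $c_{IJ}=c_{JI}$ are pure poles. The bare theory is invariant under
\begin{equation}
\delta g_{\mu\nu}=2\sigma g_{\mu\nu},\qquad \delta g_0^I=-\epsilon k_I\sigma g_0^I,\qquad \delta M_0=-2\sigma M_0 ,\qquad \delta\omega_{0\mu}=0 .
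\end{equation}
The induced variations of the renormalized sources are finite, because in the Ward identity they multiply independent finite operators. Up to a flavour rotation,
\begin{equation}
\delta g^I=\sigma\hat\beta^I,\qquad \delta\omega_\mu=\sigma\, r_ID_\mu g^I,\qquad r_I\beta^I=0 .
\label{var}
\end{equation}
Our $r_I$ and $\beta^I$ are the $\tilde\rho_I$ and $B^I$ of \cite{JO13}, and the last relation is Eq.~(2.52) there. Through two loops $B^I$ is the ordinary $\beta$ function. For chiral theories we make the usual assumption that $\gamma_5$ is treated in a way which preserves the Ward identities.

The structures in (\ref{M0}) vary as
\begin{align}
\delta P&=-2\sigma P-\nabla^2\sigma,\nn\\
\delta D_\mu g^I&=\partial_\mu\sigma\,\hat\beta^I+\sigma\big(\partial_J\hat\beta^I+(r_Jg)^I\big)D_\mu g^J,\nn\\
\delta D^2g^I&=\nabla^2\sigma\,\hat\beta^I+2\,\partial^\mu\sigma\,\Psi_J{}^I D_\mu g^J-2\sigma D^2g^I\nn\\
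&\quad+\sigma\big(\partial_J\hat\beta^I+(r_Jg)^I\big)D^2g^J+\sigma\,\Omega_{JK}{}^ID_\mu g^JD^\mu g^K ,
\end{align}
where
\begin{equation}
\Psi_J{}^I=\Big(1-\frac\epsilon2\Big)\delta_J^I+\partial_J\hat\beta^I+\frac12(r_Jg)^I .
\end{equation}
The coefficient $\Omega_{JK}{}^I$ is $\partial_J\partial_K\beta^I$ plus terms linear in $r$. We only need the fact that it starts at one loop. Inserting these variations in $\delta M_0=-2\sigma M_0$ gives
\begin{equation}
\delta M=\sigma\big[(\gamma-2)M+\eta P+\delta_ID^2g^I+e_{IJ}D_\mu g^ID^\mu g^J\big]+2\,\partial^\mu\sigma\,\theta_ID_\mu g^I+\nabla^2\sigma\,\tau ,
\end{equation}
with $\gamma=-Z^{-1}\hat\beta^I\partial_IZ$ and
\begin{align}
\eta&=-(\hat\Lie-\gamma)\,a, &
\delta_I&=-(\hat\Lie-\gamma)\,b_I, &
e_{IJ}&=-(\hat\Lie-\gamma)\,c_{IJ}-\Omega_{IJ}{}^Kb_K,\label{fin1}\\
\tau&=a-b_I\hat\beta^I, &
\theta_I&=-\Psi_I{}^Jb_J-c_{IJ}\hat\beta^J .\label{fin2}
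\end{align}
Here $\hat\Lie$ is the Lie derivative along $\hat\beta$, with an extra term $(r_Ig)^J$ acting on each lower index. On an $L$-loop tensor $\hat\Lie=-\epsilon L+\Lie$, where $\Lie$ is built in the same way from $\beta$. All five quantities in (\ref{fin1}) and (\ref{fin2}) must be free of poles.

\subsection{The solution through three loops}

We write $t^{(L)}$ for the $L$-loop part of a counterterm and $t_{L,n}$ for its coefficient of $\epsilon^{-n}$. A dot denotes the derivative along the one-loop flow, so that $\dot g^I$ is the one-loop $\beta$ function. The one-loop part of $\gamma$ is $\gamma_1$, and the one-loop part of $\Lie-\gamma$ is $\D$. On functions of the couplings,
\begin{equation}
\D f=\dot f-\gamma_1f .
\end{equation}

We shall contract tensors only with $E$ and $\dot g$. The one-loop $r_I$ annihilates both vectors. For $\dot g$ this is the leading order of (\ref{var}). For $E$ it holds because the one-loop $r_I\,dg^I$ is built from the anti-Hermitian combination $y^\dagger dy-dy^\dagger y$, which vanishes for $dy=y/2$. Loop counting gives $[E,\dot g]=\dot g$. For a one-form $t$ we then have
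\begin{equation}
(\D t)(\dot g)=\D\big(t(\dot g)\big),\qquad (\D t)(E)=\D\big(t(E)\big)+t(\dot g),
\label{leib}
\end{equation}
and the same rule applies to each slot of a two-index tensor.

The only dynamical input is the one-loop counterterm $c^{(1)}=C/\epsilon$. We set
\begin{equation}
X=C(E,E),\qquad Y=C(E,\dot g),\qquad W=C(\dot g,\dot g).
\end{equation}

{\it One loop.} At this order $-\theta_I=(1-\epsilon/2-\epsilon k_I)\,b_I^{(1)}-C_{IJ}E^J$. The highest pole of $b^{(1)}$ has nothing to cancel against, so $b^{(1)}=0$. The finiteness of $\tau$ then gives $a^{(1)}=0$.

{\it Two loops.} The finiteness of $\delta_I$ shows that $b^{(2)}$ has only a simple pole. The finiteness of $e_{IJ}$ shows that the highest pole of $c^{(2)}$ is $c_{2,2}=\frac12\D C$. The simple pole of $\theta_I$ cancels only if
\begin{equation}
b_{2,1}=\tfrac12(\D C)(\,\cdot\,,E)-C(\,\cdot\,,\dot g).
\end{equation}
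By (\ref{leib}), $(\D C)(E,E)=\D X+2Y$ and $(\D C)(\dot g,E)=\D Y+W$. Hence
\begin{equation}
b_{2,1}(E)=\tfrac12\D X,\qquad b_{2,1}(\dot g)=\tfrac12(\D Y-W).
\label{b21}
\end{equation}
The two-loop part of $b_I\hat\beta^I$ is $-b_{2,1}(E)$, which is finite. Therefore $a^{(2)}=0$, in agreement with \cite{Jack,KK2}.

{\it Three loops.} The finiteness of $\delta_I$ shows that the highest pole of $b^{(3)}$ is $b_{3,2}=\frac13\D b_{2,1}$. The finiteness of $\tau$ now requires
\begin{equation}
a^{(3)}=\frac1\epsilon\Big[b_{2,1}(\dot g)-b_{3,2}(E)\Big]
=\frac1{3\epsilon}\Big[2\,b_{2,1}(\dot g)-\D\big(b_{2,1}(E)\big)\Big],
\end{equation}
where we have used (\ref{leib}) again. From (\ref{fin1}) and (\ref{b21}) we conclude that $\eta$ vanishes at one and two loops, and that
\begin{equation}
a^{(3)}=\frac{\eta_3}{3\epsilon},\qquad \eta_3=-W+\D Y-\tfrac12\D^2X .
\label{eta3}
\end{equation}

{\it Higher orders.} The finiteness of $\eta$ means that $L\,a_{L,n+1}=[(\Lie-\gamma)a]_{L,n}$ for $n\ge1$. By induction, $a^{(L)}$ has no pole of order higher than $L-2$, and $L\,a_{L,L-2}=\D a_{L-1,L-3}$ for $L\ge4$. Thus
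\begin{equation}
a_{L,L-2}=\frac{2}{L!}\,\D^{L-3}\eta_3,\qquad L\ge3 .
\label{lead}
\end{equation}

\section{The three-loop term in a general gauge-Yukawa theory}

The tensor $C$ is the coefficient of a one-loop divergence in flat space. In Appendix A we find
\begin{equation}
C^{ij}(dg,dg)=12\sum_G (C_2^G)^{ij}\,(dg_G)^2-2\,\mathrm{Re}\,\tr\big(dy^{i\dagger}dy^j\big),
\label{C}
\end{equation}
where $C_2^G$ is the quadratic Casimir of $G$ on the scalars. The coefficients are constant, and only couplings with $k_I=1/2$ appear. Defining
\begin{equation}
Q^{ij}=C^{ij}(g,g)=12\sum_G g_G^2\,(C_2^G)^{ij}-2\,\mathrm{Re}\,\tr\big(y^{i\dagger}y^j\big),
\end{equation}
we therefore have $X=Q/4$ and $Y=\dot Q/4$. Equation (\ref{eta3}) becomes
\begin{equation}
\boxed{\;\eta_3=-C(\dot g,\dot g)+\tfrac18\,\D\big(\dot Q+\gamma_1Q\big)
=-C(\dot g,\dot g)+\tfrac18\,\ddot Q+\tfrac18\big(\dot\gamma_1-\gamma_1^2\big)Q\;}
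\label{general}
\end{equation}
Here $\gamma_1$ is the linear map on symmetric matrices which gives the one-loop running of the scalar masses.

Equation (\ref{general}) gives the three-loop additive term for any theory of the form (\ref{lag}) in terms of its ordinary one-loop RG functions. In the first expression, the second term can be absorbed in a two-loop shift of $\zeta$. What remains is a quadratic form in the gauge and Yukawa $\beta$ functions, that is, an effect of second order in the trace anomaly.

\section{The conformal coupling of the Standard Model}

\subsection{The three-loop $\beta$ function}

Let $Y_f$, with $f=u,d,e$, be the Yukawa matrices, and let $N_f=3,3,1$ be their colour factors. Define $H_f=Y_f^\dagger Y_f$, $T_2=\sum_fN_f\tr H_f$ and $T_4=\sum_fN_f\tr H_f^2$. The one-loop equations are (see for example \cite{BPV})
\begin{align}
&\dot g_s=-7g_s^3,\qquad \dot g=-\tfrac{19}{6}g^3,\qquad \dot g'=\tfrac{41}{6}g'^3,\qquad \dot Y_f=Y_fK_f,\nn\\
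&\dot\lambda=24\lambda^2+\lambda\,(4T_2-9g^2-3g'^2)-2T_4+\tfrac98g^4+\tfrac34g^2g'^2+\tfrac38g'^4,\nn\\
&\gamma_1=12\lambda+2T_2-\tfrac92g^2-\tfrac32g'^2 .
\label{oneloop}
\end{align}
In this section $g$ is the $SU(2)$ coupling, and
\begin{align}
K_u&=\tfrac32(H_u-H_d)+T_2-G_u, & G_u&=8g_s^2+\tfrac94g^2+\tfrac{17}{12}g'^2,\nn\\
K_d&=\tfrac32(H_d-H_u)+T_2-G_d, & G_d&=8g_s^2+\tfrac94g^2+\tfrac{5}{12}g'^2,\nn\\
K_e&=\tfrac32H_e+T_2-G_e, & G_e&=\tfrac94g^2+\tfrac{15}{4}g'^2 .
\end{align}
The Casimirs of the doublet are $3/4$ and $1/4$, so (\ref{C}) gives
\begin{equation}
Q=9g^2+3g'^2-2T_2,\qquad
W=\frac{361}{4}g^6+\frac{1681}{12}g'^6-2\sum_fN_f\tr\big(H_fK_f^2\big).
\label{W}
\end{equation}

For any gauge coupling, the second derivative of $g_G^2$ along the flow is $8\dot g_G^2$. The pure gauge terms therefore cancel in $-W+\ddot Q/8$. For the Yukawa terms, $\dot H_f=\{K_f,H_f\}$ gives $\ddot T_2=\sum_fN_f\tr(4H_fK_f^2+2H_f\dot K_f)$. The result for arbitrary Yukawa matrices is
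\begin{equation}
6\,\mathcal B=\eta_3=\sum_fN_f\,\tr\Big[H_f\Big(K_f^2-\tfrac12\dot K_f\Big)\Big]+\tfrac18\big(9g^2+3g'^2-2T_2\big)\,\D\gamma_1 ,
\label{SM}
\end{equation}
where $\D\gamma_1=\dot\gamma_1-\gamma_1^2$ follows from (\ref{oneloop}):
\begin{align}
\D\gamma_1={}&144\lambda^2-18T_4-36\,\tr(H_uH_d)+\sum_fN_f\big(18g^2+6g'^2-4G_f\big)\tr H_f\nn\\
&+\tfrac{87}{4}g^4-\tfrac92g^2g'^2-\tfrac{73}{4}g'^4 .
\label{Dgamma}
\end{align}

If only $y_t$ is kept, the sum in (\ref{SM}) equals
\begin{equation}
-y_t^4\Big(108g_s^2+\tfrac{243}{8}g^2+\tfrac{153}{8}g'^2\Big)
+y_t^2\Big(24g_s^4+108g_s^2g^2+68g_s^2g'^2-\tfrac{99}{16}g^4+\tfrac{153}{8}g^2g'^2+\tfrac{561}{16}g'^4\Big).
\end{equation}
The Yukawa terms of (\ref{Dgamma}) reduce to $y_t^2(-54y_t^2-96g_s^2+27g^2+g'^2)$. Substituting both in (\ref{SM}) gives (\ref{B}).

\subsection{The absence of an RG invariant improvement}

A non-zero $\eta$ does not by itself make $\chi$ an independent parameter. In $\phi^4$ theory, for instance, Eq.~(\ref{rge}) is solved by a power series in the coupling, which corrects the value $1/6$ \cite{BC,Hathrell}. We now prove that {\it in the SM no formal power series $\zeta=f(g^I)$ solves (\ref{rge}), and that the failure occurs exactly at three loops.}

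Let $p\ne0$ be a polynomial in the couplings, of degree $n$ in $\lambda$, with leading term $p_n\lambda^n$. The one-loop gauge and Yukawa $\beta$ functions do not contain $\lambda$. Hence (\ref{oneloop}) gives
\begin{equation}
\D p=(24n-12)\,p_n\,\lambda^{n+1}+\text{lower powers of }\lambda .
\label{deg}
\end{equation}
The factor $24n-12$ does not vanish for any integer $n$. It follows that $\D$ is injective on polynomials, and that every non-zero polynomial in its image depends on $\lambda$.

Suppose that $(\beta^I\partial_I-\gamma)f=\eta$, and let $f_L$ be the part of $f$ of loop order $L$. At one loop the equation reads $\D f_0=0$, so $f_0=0$. This is the condition $\chi=1/6$ of \cite{CDQS}. At two loops it reads $\D f_1=0$, so $f_1=0$. At three loops it reads $\D f_2=\eta_3$, which by (\ref{general}) is
\begin{equation}
\D\Big[\tfrac18\big(\dot Q+\gamma_1Q\big)-f_2\Big]=W .
\end{equation}
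By (\ref{W}), $W$ is non-zero and independent of $\lambda$. It is therefore not in the image of $\D$, which proves the statement.

A perturbative change of mass-independent scheme is an invertible power series redefinition of $g^I$, together with $\zeta\to(1+\dots)\,\zeta+h(g^I)$. It maps power series solutions to power series solutions. There is thus no such scheme in which $\eta$ vanishes through three loops.

The obstruction $W$ can also be obtained without dimensional regularization. The four-dimensional consistency conditions, Eqs.~(2.53) and (2.54) of \cite{JO13}, are
\begin{equation}
\eta=\delta_I\beta^I-(\Lie-\gamma)\tau,\qquad \Psi_I{}^J\delta_J+e_{IJ}\beta^J=(\Lie-\gamma)\theta_I .
\end{equation}
For a classically Weyl invariant action $\theta_I$ starts at one loop, so $\delta_I$ starts at two. The one-loop value of $e_{IJ}$ is $C_{IJ}$, the coefficient of a one-loop logarithm. Contracting the second condition with $\beta^I$ and substituting in the first gives
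\begin{equation}
\eta=-W+(\Lie-\gamma)\big(\theta_I\beta^I-\tau\big)+\text{four loops}.
\end{equation}
The second term is removed by a shift of $\zeta$, and the first is the one found above.

\subsection{Renormalization of the $\rho VV'$ vertices}

The minimal counterterms of the symmetric phase also renormalize the broken phase, so (\ref{trace}) gives the ultraviolet poles of the on-shell vertices. For a dilaton of momentum $k$,
\begin{equation}
\langle VV'|T^\mu{}_\mu|0\rangle=\langle VV'|T_{\rm fin}|0\rangle+k^2\big(a-Z^{-1}\zeta_0\big)\langle VV'|[H^\dagger H]|0\rangle .
\label{vertex}
\end{equation}
Since $H^\dagger H=v^2/2+vh+\dots$, the last matrix element has a Higgs pole whose residue is proportional to the $h\to VV'$ amplitude. It starts at tree level for $ZZ$, and at one loop for $\gamma\gamma$, $\gamma Z$ and $gg$. We now ask how far the flat-space counterterms suffice when $\chi_0$ has no counterterm of its own.

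The equation $\hat\beta^I\partial_IZ^{-1}=\gamma Z^{-1}$ fixes the leading poles
\begin{equation}
Z^{-1}=1-\frac{\gamma_1}{\epsilon}-\frac{\D\gamma_1}{2\epsilon^2}+\dots
\end{equation}
One-loop finiteness of (\ref{vertex}) requires $\zeta_0=O(\epsilon)$, which is again the result of \cite{CDQS}. The literal choice $\chi_0=1/6$ corresponds to $\zeta_0=\epsilon/6$. It leaves the two-loop pole $\D\gamma_1/(12\epsilon)$ in $a-Z^{-1}\zeta_0$, with $\D\gamma_1$ given by (\ref{Dgamma}).

This pole is removed by taking $\chi_0=\chi_d$, that is $\zeta_0=0$. The first divergence is then
\begin{equation}
\langle VV'|T^\mu{}_\mu|0\rangle\Big|_{\rm div}=\frac{2\,\mathcal B}{(16\pi^2)^3\,\epsilon}\;k^2\,\langle VV'|H^\dagger H|0\rangle_{\rm LO},
\label{div}
\end{equation}
where we have restored the loop factor and LO denotes the lowest non-vanishing order. The loop order of the first divergence is as follows.
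\begin{center}
\begin{tabular}{l|ccc}
 & constant $\chi_0\ne1/6$ & $\chi_0=1/6$ & $\chi_0=\chi_d$\\ \hline
$\rho ZZ$ & 1 & 2 & 3\\
$\rho\gamma\gamma,\ \rho\gamma Z,\ \rho gg$ & 2 & 3 & 4
\end{tabular}
\end{center}

No other power series $\chi_0(\epsilon)$ improves on the last column. If $Z^{-1}\zeta_0-a$ were finite through three loops, its limit as $\epsilon\to0$ would be a polynomial solution of (\ref{rge}) to that order, which we have excluded. This differs from $\phi^4$ theory, where such a $\chi_0(\epsilon)$ exists to all orders \cite{Collins}.

Finally, $\eta_3\neq0$ and $\D$ is injective, so the coefficient (\ref{lead}) is a non-zero polynomial for every $L\ge3$. The counterterm missing from the conformally coupled SM has a pole of order exactly $L-2$ at $L$ loops.

\subsection{The scale-invariant extension}

The classically scale-invariant model of \cite{CDQS} contains a real singlet $\Sigma$ with its own improvement coefficient $\chi'$. We write its extra interactions as $\frac12\lambda_p\Sigma^2H^\dagger H+\lambda_\Sigma\Sigma^4/4!$. Let $\gamma_H$ be the SM value of $\gamma_1$. On the pair of masses $(m_H^2,m_\Sigma^2)$ we have
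\begin{equation}
\gamma_1=\begin{pmatrix}\gamma_H&\lambda_p\\4\lambda_p&\lambda_\Sigma\end{pmatrix},\qquad
\dot\lambda_p=\lambda_p\,(\gamma_H+\lambda_\Sigma+4\lambda_p),
\end{equation}
and $\dot\lambda$ gains the term $\lambda_p^2/2$. The tensor $C$ vanishes on the singlet. The first column of $\dot\gamma_1-\gamma_1^2$ differs from its SM value by $(2\lambda_p^2,\,16\lambda_p^2)$. By (\ref{general}), the additive terms in the running of $\chi$ and $\chi'$ are
\begin{equation}
\mathcal B_\chi=\mathcal B+\tfrac1{24}\lambda_p^2\,Q,\qquad \mathcal B_{\chi'}=\tfrac13\lambda_p^2\,Q ,
\end{equation}
with $Q$ as in (\ref{W}).

\section{Conclusions}

We have computed the three-loop additive renormalization of the curvature coupling in a general gauge-Yukawa theory, Eq.~(\ref{general}), and in the SM with its full flavour structure, Eq.~(\ref{SM}). Together with the known mass anomalous dimension, this gives the three-loop $\beta$ function of $\chi$ and the counterterm which makes the trace of the EMT finite at that order.

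With the conformal coupling continued to $d$ dimensions, the SM counterterms renormalize the trace through two loops. They fail at three loops, for a reason which does not depend on the scheme. The effect is numerically small, since $(16\pi^2)^{-3}\simeq2.5\times10^{-7}$, so $\chi=1/6$ is stable to a very good approximation. It cannot, however, be completed to a perturbative relation valid at all scales. The dilaton interactions of the SM contain $\chi$ as a separate running parameter.

\appendix

\section{The one-loop counterterm with local couplings}

We work in flat space with $\omega_\mu=0$ and a scalar background $\phi(x)$. We keep the terms which are quadratic in $\phi$ and contain two derivatives.

{\it Fermion loop.} The fermions see only the mass matrix $m(x)=y^i(x)\phi_i(x)$. The counterterm is therefore that of the ordinary scalar self-energy,
\begin{equation}
\mathcal L_{ct}^F=-\frac1\epsilon\,\tr\big(\partial_\mu m^\dagger\partial_\mu m\big).
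\label{ctF}
\end{equation}
For the top quark it gives the familiar $Z_H=1-6y_t^2/\epsilon$.

{\it Boson loop.} Let $t^A$ be the real antisymmetric generators on the scalars, so that $-t^At^A=C_2$. We treat one gauge factor, since the terms we need are additive over the factors. Write $A^A_\mu=g\,q^A_\mu$ and $v_\mu=\partial_\mu\ln g$, and let $\varphi$ be the scalar fluctuation. The quadratic gauge action is
\begin{equation}
\tfrac14\big[(\partial_\mu+v_\mu)q^A_\nu-(\partial_\nu+v_\nu)q^A_\mu\big]^2 ,
\end{equation}
and we add the gauge-fixing term
\begin{equation}
\tfrac12\big[(\partial_\mu-v_\mu)q^A_\mu+g\,\varphi\cdot t^A\phi\big]^2 .
\end{equation}
The scalar kinetic term contains the mixing $g\,q^A_\mu(\partial_\mu\phi\cdot t^A\varphi+\partial_\mu\varphi\cdot t^A\phi)$. After an integration by parts, it combines with the gauge-fixing term into $-2q^A_\mu\,\varphi\cdot t^A\partial_\mu(g\phi)$.

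The fluctuation operators then have the form $-\partial^2+U$. With $m_{AB}^2=g^2\,t^A\phi\cdot t^B\phi$, their blocks are
\begin{align}
U_{qq}&=\delta_{\mu\nu}\big(v^2-\partial\!\cdot\! v+m^2\big)+2\,\partial_\mu v_\nu, &
U_{q\varphi}&=-2\,t^A\partial_\mu(g\phi),\nn\\
U_{\rm ghost}&=v^2-\partial\!\cdot\! v+m^2 .
\end{align}
The block $U_{\varphi\varphi}$ contains no derivatives. The standard one-loop formula \cite{tH} gives the counterterm $\epsilon^{-1}\big[\frac12\tr U^2-\tr U_{\rm ghost}^2\big]$.

The $qq$ block contributes $(4v^2-2\,\partial\!\cdot\! v)\,\tr m^2$ and the ghosts contribute $-2(v^2-\partial\!\cdot\! v)\,\tr m^2$. The terms in $\partial\cdot v$ cancel, as required by $b^{(1)}=0$. Using $\tr m^2=g^2\phi\,C_2\,\phi$ and adding the mixed block, we obtain
\begin{equation}
\mathcal L_{ct}^B=\frac1\epsilon\Big[4\,\partial_\mu(g\phi)\,C_2\,\partial_\mu(g\phi)+2\,(\partial g)^2\,\phi\,C_2\,\phi\Big].
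\label{ctB}
\end{equation}

{\it Extraction of $C$.} A local field renormalization $\phi_0=(1+z/2)\phi$, with $z$ symmetric, produces the terms $\frac12\partial_\mu\phi\,z\,\partial_\mu\phi+\frac12\partial_\mu\phi\,(\partial_\mu z)\,\phi$. Take
\begin{equation}
z^{ij}=\frac1\epsilon\Big[8g^2C_2^{ij}-2\,\mathrm{Re}\,\tr\big(y^{i\dagger}y^j\big)\Big].
\end{equation}
This accounts for all the terms of (\ref{ctF}) and (\ref{ctB}) which contain $\partial\phi$, except for a flavour current, antisymmetric in $i$ and $j$, which belongs to $N_I$. The remainder is
\begin{equation}
\frac1\epsilon\Big[6\,(\partial g)^2\,C_2^{ij}-\mathrm{Re}\,\tr\big(\partial_\mu y^{i\dagger}\partial_\mu y^j\big)\Big]\phi_i\phi_j .
\end{equation}
Comparison with $\frac12\phi M_0\phi$ gives (\ref{C}).

{\it A second gauge.} The coefficient 6 can be checked in the gauge $\partial\cdot A=0$ with constant $\phi$, where there is no mixing. The effective action is $\frac12\,\phi\,C_2\,\phi\int\langle A_\mu A_\mu\rangle$, with $A_\mu$ a single gauge field. Replace $1/g^2$ by $(1+\kappa(x))/g^2$. At second order in a mode of $\kappa$ with momentum $k$, and with $p'=p+k$, the integral of $\langle A^2\rangle$ is $g^2|\kappa|^2$ times
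\begin{equation}
\int\frac{d^dp}{(2\pi)^d}\,\frac{(d-2)(p\cdot p')^2+p^2p'^2}{(p^2)^2\,p'^2}\bigg|_{\rm UV}=-\frac{3k^2}{16\pi^2\epsilon}.
\end{equation}
Since $g\,\partial\kappa=-2\,\partial g$, the counterterm is again $6\,(\partial g)^2\phi\,C_2\,\phi/\epsilon$.

\section{Checks of the three-loop formula}

{\it Irreducibility.} Since $a$ vanishes below three loops, $\eta_3$ is a combination of counterterms of one-particle irreducible graphs. The separate terms of (\ref{general}) contain reducible structures, which must cancel.

In a Yukawa theory, let $S^{ij}=\mathrm{Re}\,\tr(y^{i\dagger}y^j)$, so that $Q=-2S$. Write $\dot y^i=S^{ij}y^j+u^i$ and $A^{ij}=\mathrm{Re}\,\tr(y^{i\dagger}u^j)$, which is symmetric. Then $\dot S=2S^2+2A$, the reducible part of $\dot A$ is $\{S,A\}$, and the Yukawa part of $\gamma_1M$ is $\{S,M\}$. Up to the common factor $-2$, the reducible terms of order $y^6$ are
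\begin{equation}
C(\dot g,\dot g):\ S^3+\{S,A\},\qquad \ddot Q:\ 8S^3+6\{S,A\},\qquad (\dot\gamma_1-\gamma_1^2)Q:\ 2\{S,A\}.
\end{equation}
They cancel precisely when the three terms are in the ratio $-1:\frac18:\frac18$, as in (\ref{general}).

{\it Supersymmetry.} Supersymmetric wave function renormalization rescales the kinetic term and the curvature coupling of a chiral multiplet together. One therefore expects $W$ to lie in the image of $\D$. We verify this for a general gauge theory with superpotential $\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$.

Let $\langle Y,Y'\rangle^i{}_j=Y^{ikl}Y'^*_{jkl}$, and let $m\circ Y$ be the sum of the actions of a matrix $m$ on the three indices of $Y$. Sums over gauge factors are understood. The gaugino couplings contribute $-4C_2\,dg^2$ to (\ref{C}), so
\begin{equation}
W=(12-4)\,C_2\,\dot g^2-\langle\dot Y,\dot Y\rangle .
\end{equation}
The one-loop equations are \cite{Martin}
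\begin{equation}
\dot Y=\Gamma\circ Y,\qquad \Gamma=\tfrac12\langle Y,Y\rangle-2g^2C_2,\qquad
\gamma_1m=\tfrac12\langle m\circ Y,Y\rangle+\tfrac12\langle Y,m\circ Y\rangle+2g^2T\,\tr(Tm),
\end{equation}
where $T$ is an abelian charge. Gauge invariance and anomaly cancellation give $\tr(T\Gamma)=0$ identically, so the last term vanishes for $m=\dot\Gamma$. We have
\begin{equation}
\ddot\Gamma=\langle\dot Y,\dot Y\rangle+\tfrac12\langle\ddot Y,Y\rangle+\tfrac12\langle Y,\ddot Y\rangle-16\,C_2\,\dot g^2,\qquad
\ddot Y=\dot\Gamma\circ Y+\Gamma\circ\Gamma\circ Y .
\end{equation}
The first term of $\ddot Y$ contributes $\gamma_1\dot\Gamma$. The second contributes $\langle\dot Y,\dot Y\rangle+\frac12[\Gamma,[\Gamma,\langle Y,Y\rangle]]$, and the commutator vanishes by gauge invariance. Hence
\begin{equation}
\D\dot\Gamma=2\langle\dot Y,\dot Y\rangle-16\,C_2\,\dot g^2=-2W .
\end{equation}
The three-loop term is therefore removable in all these theories, with $f_2=\frac18(\dot Q+\gamma_1Q)+\frac12\dot\Gamma$. This identity requires exactly the ratio $12:-2$ of the gauge and Yukawa terms in (\ref{C}).

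{\it Scalar theory.} For $\lambda\phi^4/4!$ we have $C=0$. The first contribution to $c$ comes from the sunset graph, whose counterterm is $-[\partial(\lambda\phi)]^2/(24\epsilon)$, so that $c_{2,1}=-d\lambda^2/12$. The steps of Section 2.2, shifted by one loop, give $\eta_4=-2W+\frac43\D Y-\frac13\D^2X$, with $X,Y,W$ now built from $c_{2,1}$. With $\dot\lambda=3\lambda^2$ and $\gamma_1=\lambda$ this is $\eta_4=-\lambda^4/18$, which reproduces the known onset at four loops. The power series solution is $\chi-\frac16=-\lambda^3/864+\dots$. Reference \cite{KK1} quotes the same number $-1/864$ from \cite{Collins,BC,Hathrell}, although for a variable which it normalizes as $3(\chi-\frac16)$.

\end{document}
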